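\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\St}{\operatorname{Stab}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\it Proof:}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A maximal Bernstein inequality and the discrete gradient on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $1<p\le2$ the best constant in the Bernstein--Markov inequality for the discrete gradient on the Hamming cube is the $p$-th root of the best constant for the Laplacian, up to a polylogarithmic change of the degree. By the same method we prove that the estimate $\|\nabla f\|_p\le C_pd^{1/p}\|f\|_p$ for functions of degree $d$ fails by a power of $d$ for every $1\le p<2$. Both results remain true when the gradient is replaced by the largest partial derivative.
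\end{abstract}

\section{Introduction}

This paper deals with dimension-free Bernstein--Markov inequalities on the Hamming cube $\Omega_N=\{-1,1\}^N$, equipped with the uniform probability measure. Let $x^{(i)}$ be the point $x$ with its $i$-th sign reversed. For $f:\Omega_N\to\mathbb C$ put
$$
\partial_if(x)=\frac{f(x)-f(x^{(i)})}2,\qquad \Delta f=\sum_i\partial_if,
$$
$$
|\nabla f|=\Big(\sum_i|\partial_if|^2\Big)^{\frac12},\qquad |\nabla f|_\infty=\max_i|\partial_if|.
$$
We denote by $A_p(d)$, $G_p(d)$ and $M_p(d)$ the smallest constants such that
\begin{equation}\label{1.1}
\|\Delta f\|_p\le A_p(d)\|f\|_p,\qquad
\|\nabla f\|_p\le G_p(d)\|f\|_p,\qquad
\big\||\nabla f|_\infty\big\|_p\le M_p(d)\|f\|_p
\end{equation}
for every $N$ and every $f$ of degree at most $d$. Clearly $M_p(d)\le G_p(d)$. For integer $d$, Parseval's identity gives $A_2(d)=d$ and $G_2(d)=\sqrt d$.

These inequalities are companions of the heat smoothing problem of Mendel and Naor \cite{MN}. They were studied systematically by Eskenazis and Ivanisvili \cite{EI1}. Using complex hypercontractivity, which was completed by Ivanisvili and Nazarov \cite{IN}, they proved
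\begin{equation}\label{1.2}
A_p(d)\le10\,d^{\alpha_p},\qquad \alpha_p=1+\frac2\pi\arcsin\frac{|2-p|}{p},\qquad 1<p<\infty .
\end{equation}
For $1<p<2$ they also obtained $G_p(d)\le C_pd^{\alpha_p/p}\log(d+1)$. Bounds without the logarithm are given in \cite{Vol,JLZZ}. Recently, Jiao, Luo, Zanin and Zhou \cite{JLZZ} and Xu and Zhang \cite{XZ} proved the endpoint Riesz estimate $\|\nabla f\|_p\le C_p\|\Delta^{1/p}f\|_p$ in this range. In the other direction, the indicator of a vertex of $\Omega_d$ shows that
\begin{equation}\label{1.3}
G_p(d)\ge M_p(d)\ge\tfrac12d^{1/p}.
\end{equation}
As far as we know, no larger order was known for $1\le p<2$, and the problem of whether $d^{1/p}$ is the true order was open.

Very recently, Heilman and Ivanisvili \cite{HI} disproved the heat smoothing conjecture for $1<p<2$ by a construction in Gauss space. They also report that the linear bound for $A_p(d)$ fails in this range. Such examples cannot decide the problem for the gradient. Indeed, by \cite{EI2} every polynomial $P$ of degree $d$ satisfies
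\begin{equation}\label{1.4}
\|\nabla P\|_{L^p(\gamma)}\le C_pd^{\alpha_p/2}\|P\|_{L^p(\gamma)},\qquad 1\le p\le2,
\end{equation}
where $\gamma$ is the standard Gaussian measure and $\alpha_1=2$, and one has $\alpha_p/2\le1/p$. For the Gaussian inequality with $p\ge2$ we refer to Kosov \cite{Kos} and to Chen, Chewi, Lu and Zhang \cite{CCLZ}.

Our first aim is to find the exact relation between the constants in (\ref{1.1}). The upper bound for $G_p$ below also follows from the Riesz estimate just quoted. The new part is the converse inequality (\ref{1.6}).

\begin{Theorem}[Maximal Bernstein inequality]\label{Thm1}
There is an absolute constant $C$ such that for every $1<p<\infty$ and every integer $d\ge2$,
\begin{align}
M_p(d)^p&\le C_p\,A_p(d),\label{1.5}\\
A_p(d)&\le C_p\,M_p\big(Cd\log^5d\big)^p.\label{1.6}
\end{align}
If $1<p\le2$, both inequalities also hold with $G_p$ in place of $M_p$. In particular,
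$$
\limsup_{d\to\infty}\frac{\log G_p(d)}{\log d}
=\frac1p\,\limsup_{d\to\infty}\frac{\log A_p(d)}{\log d},\qquad 1<p\le2 .
$$
\end{Theorem}

Our second aim is to show that the order $d^{1/p}$ is wrong for every $p<2$.

\begin{Theorem}\label{Thm2}
Let $1\le p<2$, and set
$$
L=\frac{36}{2-p},\qquad \delta_p=\frac1{28L\log L}.
$$
For every integer $d\ge d_0(p)$ there is a nonzero real function $f$ of degree at most $d$, on a cube of dimension at most $d^2$, such that
$$
\|\nabla f\|_p\ge\big\||\nabla f|_\infty\big\|_p\ge d^{\frac1p+\delta_p}\|f\|_p .
$$
\end{Theorem}

\begin{Remark}\rm
For $p=1$, (\ref{1.4}) is the inequality $\|\nabla P\|_{L^1(\gamma)}\le Cd\|P\|_{L^1(\gamma)}$ of Maurey and Pisier, see \cite{EI2}. Theorem \ref{Thm2} shows that its analogue on the cube is false.
\end{Remark}

\begin{Remark}\rm
By (\ref{1.2}) and Theorem \ref{Thm1}, the exponent of $G_p(d)$ exceeds $1/p$ by at most $(\alpha_p-1)/p\le2-p$ when $1<p<2$. Thus $\delta_p$ has the optimal order as $p\to2$, up to the factor $\log L$. We do not determine the exact exponent.
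\end{Remark}

\begin{Remark}\rm
For $p>2$, Theorem \ref{Thm1} shows that the bound $A_p(d)=d^{1+o(1)}$ is equivalent to the maximal inequality $M_p(d)=d^{1/p+o(1)}$. We do not decide here whether these bounds hold for all $p>2$.
\end{Remark}

\begin{Remark}\rm
Both theorems rest on Lemma \ref{Lem3.1}, which turns noise sensitivity of $|f|$ into a large gradient. It groups the variables into random blocks, as in Peres' work on noise stability \cite{Per}, and gives each block a new variable, as in the study of block sensitivity \cite{NS}. The strategy in Section 4, iterating a constant gain, comes from \cite{HI}. The exponential factor in (\ref{4.3}) is a discrete counterpart of the change of Gaussian variance used there.
\end{Remark}

\noindent{\bf Notation:}\ The letters $C$ and $c$ stand for positive absolute constants, and $C_p$, $c_p$ for positive constants depending only on $p$. They may change from line to line. We write $\langle f,g\rangle=\E[f\bar g]$ and $Jz=|z|^{p-2}z$, with $J0=0$. A function is \emph{Boolean} if it takes values in $\{-1,1\}$, and \emph{balanced} if its mean is zero.

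\section{Fourier--Walsh decomposition}

We refer to \cite{OD} for the basic facts in this section. Every function on $\Omega_N$ has a unique expansion
$$
f(x)=\sum_{S\subset\{1,\dots,N\}}\hat f(S)x^S,\qquad x^S=\prod_{i\in S}x_i .
$$
This formula also extends $f$ to a multi-affine polynomial on $\mathbb R^N$. The degree of $f$ is the largest $|S|$ with $\hat f(S)\ne0$. We have $\Delta x^S=|S|x^S$. For $z\in\mathbb C$ put
$$
T_zf=\sum_Sz^{|S|}\hat f(S)x^S,
$$
so that $e^{\zeta\Delta}=T_{e^\zeta}$.

Let $\rho\in[-1,1]$. A pair $(x,y)$ is \emph{$\rho$-correlated} if $x$ is uniform and $y$ is obtained from $x$ by reversing each sign independently with probability $(1-\rho)/2$. The law of such a pair is symmetric, and $T_\rho f(x)=\E[f(y)\,|\,x]$. Hence $T_\rho$ is a contraction on every $L^p$. Markov's inequality for the polynomial $\rho\mapsto\langle T_\rho f,g\rangle$ on $[-1,1]$ then gives the known bound
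\begin{equation}\label{2.1}
A_p(d)\le d^2 .
\end{equation}
The noise stability of a real function $u$ is
$$
\St_\rho(u)=\E[u(x)u(y)]=\sum_S\rho^{|S|}\hat u(S)^2 .
$$

\begin{Def}\rm
Let $F$ be a real function on $\Omega_n$ and $g$ a balanced Boolean function on $\Omega_N$. Their composition is the function on $(\Omega_N)^n$ given by
$$
F\circ g\,(x^1,\dots,x^n)=F\big(g(x^1),\dots,g(x^n)\big).
$$
\end{Def}

Composition is associative, and $F\circ g$ has the same distribution as $F$. If $(x,y)$ is $\rho$-correlated, then the pairs $(g(x^j),g(y^j))$ are independent pairs of uniform signs with correlation $\St_\rho(g)$. Therefore
\begin{equation}\label{2.2}
\St_\rho(F\circ g)=\St_{\St_\rho(g)}(F).
\end{equation}

The following norm measures how well a function can be approximated in $L^p$ by functions of low degree.

\begin{Def}\rm
For $1\le p<\infty$, $\lambda\ge0$ and a real function $f$ on $\Omega_N$, let
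$$
\|f\|_{p,\lambda}=\min\Big\{\sum_{k=0}^Ne^{\lambda k}\|f_k\|_p:\ f=\sum_{k=0}^Nf_k,\ \ f_k\text{ real},\ \ \deg f_k\le k\Big\}.
$$
\end{Def}

\begin{Proposition}\label{Prop2.1}
{\rm(i)} $\|\cdot\|_{p,\lambda}$ is a norm, it is nondecreasing in $\lambda$, and
$$
\|f\|_p\le\|f\|_{p,\lambda}\le e^{\lambda\deg f}\|f\|_p .
$$
{\rm(ii)} If $f$ and $h$ depend on disjoint sets of variables, then $\|fh\|_{p,\lambda}\le\|f\|_{p,\lambda}\|h\|_{p,\lambda}$.\\
{\rm(iii)} If $0\le\mu\le\lambda$ and $m\ge0$, there is a real function $P$ of degree at most $m$ with
$$
\|f-P\|_{p,\mu}\le e^{-(\lambda-\mu)m}\|f\|_{p,\lambda}.
$$
\end{Proposition}
\Proof Part (i) follows from the definition. For (ii), multiply two optimal decompositions and use $\|f_kh_l\|_p=\|f_k\|_p\|h_l\|_p$. For (iii), take $P=\sum_{k\le m}f_k$ in an optimal decomposition for $\|f\|_{p,\lambda}$. \qed

We end this section with a composition estimate, which will be used three times in Section 4.

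\begin{Lemma}\label{Lem2.2}
Let $F$ be a real function on $\Omega_n$ and $g$ a balanced Boolean function. Suppose that $g=P+w$, where $\deg P\le m$ and $\|w\|_{p,\lambda}\le\eta$. Then
$$
\|F\circ g\|_{p,\lambda}\le(1+\eta)^{2n}\|F\|_{p,\lambda m}.
$$
\end{Lemma}
\Proof Let $g_j,P_j,w_j$ be the copies of $g,P,w$ in the $j$-th block of variables. Let $h$ be a real multi-affine polynomial in $n$ variables, and let $D_Sh$ be its ordinary partial derivative with respect to the variables in $S$. Then $D_Sh$ does not depend on these variables. On the cube we have $D_{\{j\}}h=x_j\partial_jh$, so $\|D_Sh\|_p\le\|h\|_p$.

Taylor's formula at the point $(g_1,\dots,g_n)$ reads
$$
h(P_1,\dots,P_n)=\sum_SD_Sh(g_1,\dots,g_n)\prod_{j\in S}(-w_j).
$$
The factors in each term are independent, and $(g_1,\dots,g_n)$ is uniform on $\Omega_n$. Thus
\begin{equation}\label{2.3}
\|h(P_1,\dots,P_n)\|_p\le(1+\eta)^n\|h\|_p .
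\end{equation}
Next we expand at the point $(P_1,\dots,P_n)$:
$$
h\circ g=\sum_SD_Sh(P_1,\dots,P_n)\prod_{j\in S}w_j .
$$
If $\deg h\le k$, then $D_Sh(P_1,\dots,P_n)$ has degree at most $mk$, and it depends only on the blocks outside $S$. Proposition \ref{Prop2.1}(i), (ii) and (\ref{2.3}), applied to $D_Sh$, give
$$
\|h\circ g\|_{p,\lambda}\le\sum_Se^{\lambda mk}(1+\eta)^n\|h\|_p\,\eta^{|S|}
=(1+\eta)^{2n}e^{\lambda mk}\|h\|_p .
$$
It remains to sum this over the terms of an optimal decomposition for $\|F\|_{p,\lambda m}$. \qed

\section{A maximal Bernstein inequality}

In this section we prove Theorem \ref{Thm1}. The gradient is of size $n^{1/p}$ on a function that is concentrated on points having $n$ neighbours each, with different points having different neighbours. The first lemma produces such a function from any $f$ whose modulus is sensitive to noise of rate about $1/n$, and it increases the degree only slightly.

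\begin{Lemma}\label{Lem3.1}
Let $1\le p<\infty$, $0<\kappa\le1$, and let $n\ge4$ be an integer. Suppose that $f:\Omega_N\to\mathbb C$ has degree at most $d$, that $\|f\|_p=1$, and that
$$
\St_{1-4/n}\big(|f|^{p/2}\big)\le1-\kappa .
$$
Put $B=\lceil\kappa^{-1}\log n\rceil$. Then there is a function $F$ on $\Omega_{BN+n}$ of degree at most $2Bd$, real if $f$ is real, such that $\|F\|_p=1$ and
\begin{equation}\label{3.1}
1+2\big\||\nabla F|_\infty\big\|_p\ge(n/2)^{1/p}.
\end{equation}
\end{Lemma}
\Proof Let $h(x)=f(x^1)\cdots f(x^B)$ on $\Omega_{BN}$, and let $U=|h|^{p/2}$. Then $\deg h\le Bd$, $\E U^2=1$, and
$$
\St_{1-4/n}(U)\le(1-\kappa)^B\le\frac1n .
$$
Give each of the $BN$ coordinates $v$ a colour $\pi(v)\in\{1,\dots,n\}$, uniformly and independently. Let $x^{[j]}$ be obtained from $x$ by reversing all the coordinates of colour $j$. Each $x^{[j]}$ is uniform and independent of $\pi$. For $j\ne l$, the points $x^{[j]}$ and $x^{[l]}$ differ exactly at the coordinates of colour $j$ or $l$. They therefore form a $(1-4/n)$-correlated pair.

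Any nonnegative numbers $a_1,\dots,a_n$ satisfy
$$
\max_ja_j^2\ge\sum_ja_j^2-\sum_{j<l}a_ja_l ,
$$
because $a_j^2\le a_ja_{j_0}$ when $a_{j_0}$ is the largest of them. Taking $a_j=U(x^{[j]})$, we obtain
$$
\E_\pi\E_x\max_j|h(x^{[j]})|^p\ge n-\binom n2\frac1n\ge\frac n2 .
$$
Fix a colouring for which $\E_x\max_j|h(x^{[j]})|^p\ge n/2$, and define
$$
F(x,y)=h\big((x_vy_{\pi(v)})_v\big),\qquad x\in\Omega_{BN},\quad y\in\Omega_n .
$$
This substitution at most doubles the degree of each monomial. For each $y$ the point $(x_vy_{\pi(v)})_v$ is uniform, and reversing $y_j$ reverses its coordinates of colour $j$. Hence
$$
\|F\|_p=1,\qquad \E\max_j|F(x,y^{(j)})|^p\ge n/2 .
$$
Since $\max_j|F(x,y^{(j)})|\le|F|+2|\nabla F|_\infty$, we arrive at (\ref{3.1}). \qed

A large value of $\|\Delta f\|_p$ may be caused by sign changes alone, which $|f|$ does not detect. The next lemma provides a complex function for which the modulus must change as well. As in \cite{EI1}, we use the analyticity of $T_z$. The logarithm is of the same nature as in the theorems of Matsaev and Kahan on operators with real spectrum and small imaginary part, see \cite{Kah}.

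\begin{Lemma}\label{Lem3.2}
There is an absolute constant $c_1\in(0,1]$ with the following property. Let $1<p<\infty$ and $d\ge2$, and suppose that $A=A_p(d)\ge8d$. Then there is a function $f$ of degree at most $d$ such that $\|f\|_p=1$ and
$$
|\im\langle\Delta f,Jf\rangle|\ge\frac{c_1A}{\log A}.
$$
\end{Lemma}
\Proof Let $\eta$ be the supremum of $|\im\langle\Delta f,Jf\rangle|$ over all dimensions and all $f$ with $\deg f\le d$ and $\|f\|_p=1$. Then $\eta\le A<\infty$. Fix such an $f$ and put $f_\theta=e^{i\theta\Delta}f$. This function again has degree at most $d$, so
$$
\Big|\frac d{d\theta}\|f_\theta\|_p^p\Big|=p\,|\im\langle\Delta f_\theta,Jf_\theta\rangle|\le p\,\eta\|f_\theta\|_p^p .
$$
Consequently
\begin{equation}\label{3.2}
\|e^{i\theta\Delta}f\|_p\le e^{\eta|\theta|},\qquad\theta\in\mathbb R .
\end{equation}

Put $\tau=e/A$, so that $\tau\le1/e$. The map $z\mapsto z^dT_{1/z}f$ is a polynomial with values in $L^p$, so $v(z)=\log\|z^dT_{1/z}f\|_p$ is subharmonic. By (\ref{3.2}), $v(e^{i\theta})\le\eta|\theta|$. Thus Proposition \ref{PropA.2} gives
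$$
v(e^{-\zeta})\le C\eta\tau\log(1/\tau)\qquad\text{for }|\zeta|\le\tau,\ \re\zeta>0 .
$$
It follows that
\begin{equation}\label{3.3}
\log\|e^{\zeta\Delta}f\|_p\le d\tau+C\eta\tau\log(1/\tau)
\end{equation}
for these $\zeta$. If $|\zeta|\le\tau$ and $\re\zeta\le0$, then (\ref{3.3}) follows from (\ref{3.2}) and the contractivity of $T_\rho$.

We apply Cauchy's estimate on the circle $|\zeta|=\tau$ and take the supremum over $f$. This yields
$$
A\le\frac Ae\exp\big(d\tau+C\eta\tau\log(1/\tau)\big),
$$
and hence $A\le ed+Ce\,\eta\log A$. Since $ed\le A/2$, we get $\eta\ge cA/\log A$, and the lemma follows. \qed

We now turn to the proof of Theorem \ref{Thm1}, beginning with (\ref{1.6}). Write $A=A_p(d)$. If $A<8d$, then (\ref{1.6}) follows from (\ref{1.3}). So assume that $A\ge8d$, and put $\ell=\log A$. By (\ref{2.1}) we have $1\le\ell\le2\log d$. Let $f$ be given by Lemma \ref{Lem3.2}, and set
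$$
n=\lceil8A\ell/c_1\rceil,\qquad \rho=1-\frac4n=e^{-t}.
$$
Then $4/n\le t\le8/n$, so that
$$
\frac{c_1}{4\ell}\le tA\le\frac{c_1}{\ell}.
$$
By Taylor's formula and the contractivity of $e^{-s\Delta}$ for $s\ge0$,
$$
\|T_\rho f-f+t\Delta f\|_p\le\frac{t^2}2\|\Delta^2f\|_p\le\frac{(tA)^2}2 .
$$
As $\langle f,Jf\rangle$ is real and $Jf$ has norm one in the dual of $L^p$, we infer that
\begin{equation}\label{3.4}
|\im\langle T_\rho f,Jf\rangle|\ge tA\Big(\frac{c_1}\ell-\frac{tA}2\Big)\ge\frac{c_1^2}{8\ell^2}.
\end{equation}

On the other hand, let $(x,y)$ be $\rho$-correlated, and put $a=|f(x)|$, $b=|f(y)|$ and $u=|f|^{p/2}$. By the symmetry of the pair,
$$
\im\langle T_\rho f,Jf\rangle=\frac12\,\E\Big[(a^{p-2}-b^{p-2})\im\big(f(y)\overline{f(x)}\big)\mathbf 1_{\{ab>0\}}\Big].
$$
Both $a^{p-1}b$ and $ab^{p-1}$ lie between $a^p$ and $b^p$. Together with the Cauchy--Schwarz inequality and $\|u\|_2=1$, this gives
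\begin{equation}\label{3.5}
|\im\langle T_\rho f,Jf\rangle|\le\frac12\,\E|u(x)^2-u(y)^2|
\le\big(\E|u(x)-u(y)|^2\big)^{\frac12}=\big(2-2\St_\rho(u)\big)^{\frac12}.
\end{equation}
From (\ref{3.4}) and (\ref{3.5}) we get $\St_\rho(u)\le1-c\ell^{-4}$. Since $\log n\le C\ell$, Lemma \ref{Lem3.1} applies with $B\le C\ell^5\le C\log^5d$. Using $M_p(2Bd)\ge1$, we conclude that
$$
A\le n\le2\big(1+2M_p(2Bd)\big)^p\le2\cdot3^pM_p(Cd\log^5d)^p .
$$
This is (\ref{1.6}). The version with $G_p$ follows because $M_p\le G_p$.

For the upper bounds, let $\deg f\le d$ and $\|f\|_p=1$. Write $f^{(i)}(x)=f(x^{(i)})$ and
$$
q_i=|\partial_if|^2\big(|f|+|f^{(i)}|\big)^{p-2},\qquad q=\sum_iq_i,
$$
with $q_i=0$ at the points where $f=f^{(i)}=0$. By Proposition \ref{PropA.1},
\begin{equation}\label{3.6}
\E q\le C_p\sum_i\re\langle\partial_if,\partial_i(Jf)\rangle=C_p\re\langle\Delta f,Jf\rangle\le C_pA_p(d).
\end{equation}
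Fix a point of the cube. If $|f^{(i)}|>2|f|$ there, then
$$
\tfrac16\big(|f|+|f^{(i)}|\big)\le|\partial_if|\le\tfrac12\big(|f|+|f^{(i)}|\big),
$$
so $|\partial_if|^p\le C_pq_i$. For the remaining indices $|\partial_if|\le\frac32|f|$. Hence
$$
|\nabla f|_\infty^p\le C_p(|f|^p+q).
$$
If $p\le2$, the remaining indices also satisfy $|\partial_if|^2\le(3|f|)^{2-p}q_i$. The subadditivity of $s\mapsto s^{p/2}$ and Young's inequality then give
$$
|\nabla f|^p\le C_pq+(3|f|)^{\frac{p(2-p)}2}q^{\frac p2}\le C_p(|f|^p+q).
$$
Taking expectations and using (\ref{3.6}) and $A_p(d)\ge1$, we obtain (\ref{1.5}) and its version with $G_p$. The identity for the exponents follows from the two inequalities. Theorem \ref{Thm1} is proved. \qed

\section{The proof of Theorem \ref{Thm2}}

Throughout this section $1\le p<2$ is fixed, and
$$
\sigma=\frac{2-p}{36},\qquad L=\frac1\sigma\ge36,\qquad\delta=\frac1{7L\log L}=4\delta_p .
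$$
The proof has two parts. We first construct a function to which Lemma \ref{Lem3.1} can be applied, and then we apply the lemma.

\subsection{Noise sensitive functions with approximations of low degree}

\begin{Proposition}\label{Prop4.1}
For every $\Lambda\ge\Lambda_0(p)$ there are a balanced Boolean function $g$ of at most $2\Lambda^{3/2}$ variables and a number $0<D\le2\Lambda^{1-\delta/2}$ such that
\begin{equation}\label{4.1}
\|g\|_{p,1/D}\le e^3,\qquad \St_\rho(g)\le\frac1{\Lambda(1-\rho)}\quad(0\le\rho<1).
\end{equation}
\end{Proposition}

\noindent{\bf Step 1. The basic function}\medskip

Fix an odd integer $K$ with $L^6\le K\le L^6+2$, and put $a=K/2$. On $\Omega_K$ define
$$
\chi(x)=\sqrt2\,\sin\Big(\frac\pi4\sum_{j=1}^Kx_j\Big)=2^{\frac{1-K}2}\im\prod_{j=1}^K(1+ix_j).
$$
Since $K$ is odd, $\chi$ is Boolean. It is an odd function, so it is balanced. Its coefficients satisfy $\hat\chi(S)^2=2^{1-K}$ when $|S|$ is odd, and they vanish otherwise. Thus its spectrum is concentrated near the degree $K/2$. We claim that nevertheless there is a real function $P$ with
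\begin{equation}\label{4.2}
\deg P\le m:=\big\lfloor(\tfrac12-\sigma)K\big\rfloor,\qquad\|\chi-P\|_p\le\sqrt2\,L\,e^{-\sigma^2K}.
\end{equation}

Consider the entire function
\begin{equation}\label{4.3}
H(z)=2^{-K/2}e^{\sigma K(z^2+1)}\prod_{j=1}^K(1+zx_j)=\sum_{l\ge0}H_l(x)z^l .
\end{equation}
Each $H_l$ has degree at most $l$ in $x$, and $\chi=\sqrt2\im H(i)$. Let $z=Re^{i\theta}$ with $R=e^{2\sigma}$, so that $R^2\le2$, and put $s=2R\cos\theta/(1+R^2)\in[-1,1]$. The binomial coefficients $\binom{p/2}{2k}$ are negative for $k\ge1$, because $0<p/2<1$. Therefore
$$
\|1+zx_1\|_p^p=(1+R^2)^{\frac p2}\,\frac{(1+s)^{p/2}+(1-s)^{p/2}}2
\le(1+R^2)^{\frac p2}\Big(1-\frac{p(2-p)}8s^2\Big).
$$
As $s^2\ge\frac49R^2\cos^2\theta$ and $2-p=36\sigma$, it follows that
$$
\log\|1+zx_1\|_p\le\tfrac12\log(1+R^2)-2\sigma R^2\cos^2\theta .
$$
The last term cancels the angular part of
$$
\sigma\re(z^2+1)=2\sigma R^2\cos^2\theta-\sigma(R^2-1).
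$$
Moreover, $R^2-1\ge4\sigma$ and
$$
\tfrac12\log\tfrac{1+R^2}2=\sigma+\tfrac12\log\cosh2\sigma\le\sigma+\sigma^2 .
$$
Hence $\|H(z)\|_p\le e^{(\sigma-3\sigma^2)K}$ on the circle $|z|=R$, and Cauchy's formula yields
$$
\|H_l\|_p\le e^{(\sigma-3\sigma^2)K-2\sigma l}.
$$
Since $m+1>(\frac12-\sigma)K$, we obtain
$$
\sum_{l>m}\|H_l\|_p\le\frac{e^{-\sigma^2K}}{1-e^{-2\sigma}}\le Le^{-\sigma^2K}.
$$
So (\ref{4.2}) holds with $P=\sqrt2\im\sum_{l\le m}H_li^l$.\medskip

\noindent{\bf Step 2. A first iteration}\medskip

Let $g_1=\chi$ and $g_{h+1}=g_h\circ\chi$. Then $g_h$ is a balanced Boolean function of $K^h$ variables. Put $\omega(\rho)=\rho/(1-\rho)$. By (\ref{2.2}) and Proposition \ref{PropA.3},
\begin{equation}\label{4.4}
\omega\big(\St_\rho(g_h)\big)\le a^{-h}\omega(\rho),\qquad0\le\rho<1 .
\end{equation}

Functions on $\Omega_K$ have degree at most $K$. So Proposition \ref{Prop2.1}(i) and (\ref{4.2}) give
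$$
\|\chi\|_{p,1/K}\le e,\qquad\|\chi-P\|_{p,1/K}\le\eta:=4Le^{-\sigma^2K}.
$$
Let $\lambda_h=1/(Km^{h-1})$. Since $\lambda_{h+1}\le1/K$ and $\lambda_{h+1}m=\lambda_h$, Lemma \ref{Lem2.2} shows that
$$
\|g_{h+1}\|_{p,\lambda_{h+1}}\le(1+\eta)^{2K^h}\|g_h\|_{p,\lambda_h}.
$$
Take $h_0=\lceil L^2\rceil$. We have $h_0\le2L^2$ and $\log K\le7\log L$, and therefore
$$
\log(8L)+h_0\log K\le15L^2\log L\le L^4\le\sigma^2K .
$$
This means that $2\eta K^{h_0}\le1$. Setting
$$
u_0=g_{h_0},\qquad N_0=K^{h_0},\qquad\Lambda_0=a^{h_0},\qquad D_0=Km^{h_0-1},
$$
we thus have
\begin{equation}\label{4.5}
\|u_0\|_{p,1/D_0}\le e\cdot\exp(2\eta K^{h_0})\le e^2 .
\end{equation}

Because $m\le(1-2\sigma)a$, we have $D_0\le2e^{2\sigma}e^{-2\sigma h_0}\Lambda_0$. Also, since $L\ge36$,
$$
20e^{2\sigma}h_0\log K\le300L^3\le e^L\le e^{\sigma h_0}.
$$
Finally $\sigma/\log a\ge\delta$. These three facts give
\begin{equation}\label{4.6}
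10D_0\log N_0\le e^{-\sigma h_0}\Lambda_0\le\Lambda_0^{1-\delta}.
\end{equation}

\noindent{\bf Step 3. Doubling the depth}\medskip

The gain in (\ref{4.6}) is larger than the logarithm of the number of variables. This allows us to compose the function with itself indefinitely. Define
$$
u_{j+1}=u_j\circ u_j,\qquad N_j=N_0^{2^j},\qquad\Lambda_j=\Lambda_0^{2^j},
$$
$$
m_j=\lceil4D_j\log N_j\rceil,\qquad D_{j+1}=D_jm_j .
$$
Then $u_j=g_{2^jh_0}$ has $N_j$ variables. We show by induction that
\begin{equation}\label{4.7}
\|u_j\|_{p,1/D_j}\le\exp\Big(2+\sum_{k<j}\frac{2e^3}{N_k}\Big)\le e^3 .
\end{equation}
The second inequality holds because $\sum_k1/N_k\le2/N_0$ and $N_0\ge36^6$. The case $j=0$ is (\ref{4.5}). Suppose that (\ref{4.7}) holds for $j$. By Proposition \ref{Prop2.1}(iii), there is a function $P_j$ of degree at most $m_j$ with
$$
\|u_j-P_j\|_{p,1/D_{j+1}}\le\|u_j-P_j\|_{p,1/(2D_j)}\le e^3e^{-m_j/(2D_j)}\le e^3N_j^{-2}.
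$$
Lemma \ref{Lem2.2} with $\lambda=1/D_{j+1}$ now gives
$$
\|u_{j+1}\|_{p,1/D_{j+1}}\le\exp(2e^3/N_j)\,\|u_j\|_{p,1/D_j},
$$
which is (\ref{4.7}) for $j+1$.

Since $m_j\le5D_j\log N_j$ and $\log N_{j+1}=2\log N_j$, we have
$$
10D_{j+1}\log N_{j+1}\le(10D_j\log N_j)^2 .
$$
In view of (\ref{4.6}), this implies
\begin{equation}\label{4.8}
D_j\le10D_j\log N_j\le\Lambda_j^{1-\delta},\qquad j\ge0 .
\end{equation}

\noindent{\bf Step 4. Arbitrary values of $\Lambda$}\medskip

Given $\Lambda\ge\Lambda_0$, choose $j$ with $\Lambda_j\le\Lambda<\Lambda_j^2$, and let
$$
r=\lceil\Lambda/\Lambda_j\rceil\le2\Lambda/\Lambda_j .
$$
Let $\psi(x)=x_1\cdots x_r$, and put $g=u_j\circ\psi$ and $D=rD_j$. Lemma \ref{Lem2.2} with $w=0$, together with (\ref{4.7}), gives $\|g\|_{p,1/D}\le e^3$. By (\ref{4.8}),
$$
D\le2\Lambda\Lambda_j^{-\delta}\le2\Lambda^{1-\delta/2}.
$$
We have $\St_\rho(\psi)=\rho^r$, and $\omega(\rho^r)\le\omega(\rho)/r$ by Bernoulli's inequality. So (\ref{2.2}) and (\ref{4.4}) yield
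$$
\St_\rho(g)\le\omega\big(\St_\rho(g)\big)\le\frac{\omega(\rho)}{r\Lambda_j}\le\frac1{\Lambda(1-\rho)}.
$$
Lastly, $K=2a\le a^{3/2}$ implies $N_j\le\Lambda_j^{3/2}$. Hence $g$ has $rN_j\le2\Lambda^{3/2}$ variables. This proves Proposition \ref{Prop4.1}. \qed

\subsection{The lower bound for the gradient}

Let $d$ be large, and apply Proposition \ref{Prop4.1} with $\Lambda=n=\lfloor d^{1+\delta/2}\rfloor$. By Proposition \ref{Prop2.1}(iii) with $\mu=0$, there is a real function $Q$ with
$$
\deg Q\le11D,\qquad\|g-Q\|_p\le e^{-8}.
$$
Put $v_0=|1+g|^{p/2}$ and $v_1=|1+Q|^{p/2}$. Then $\|v_0\|_2\ge1$. Since $p/2\le1$,
$$
\|v_1-v_0\|_2^2\le\|g-Q\|_p^p\le e^{-8}.
$$
The normalized functions $\tilde v_k=v_k/\|v_k\|_2$ therefore satisfy $\|\tilde v_1-\tilde v_0\|_2\le2e^{-4}$. Note that $\tilde v_0=(1+g)/\sqrt2$. With $\rho=1-4/n$, (\ref{4.1}) gives $\St_\rho(g)\le1/4$, and so
$$
\St_\rho(\tilde v_1)\le\St_\rho(\tilde v_0)+4e^{-4}=\frac{1+\St_\rho(g)}2+4e^{-4}\le\frac34 .
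$$

Thus Lemma \ref{Lem3.1} applies to $(1+Q)/\|1+Q\|_p$, with $\kappa=1/4$ and $B=\lceil4\log n\rceil$. It produces a real function $F$ with $\|F\|_p=1$. For $d\ge d_0(p)$, its degree is at most
$$
22BD\le Cd^{(1+\delta/2)(1-\delta/2)}\log d=Cd^{1-\delta^2/4}\log d\le d,
$$
and its number of variables is at most $2Bn^{3/2}+n\le d^2$. Since $\delta/(2p)>\delta/4=\delta_p$, (\ref{3.1}) shows that
$$
\big\||\nabla F|_\infty\big\|_p\ge\frac12\big((n/2)^{1/p}-1\big)\ge d^{\frac1p+\delta_p},
$$
after increasing $d_0(p)$ if necessary. Theorem \ref{Thm2} is proved. \qed

\section{Appendix}

We collect here three elementary estimates used above. The first two are standard.

\begin{Proposition}\label{PropA.1}
For $1<p<\infty$ and $z,w\in\mathbb C$, not both zero,
$$
\re\big[(z-w)\overline{(Jz-Jw)}\big]\ge c_p|z-w|^2(|z|+|w|)^{p-2}.
$$
\end{Proposition}
\Proof Regard $J$ as a map of $\mathbb R^2$. Its derivative at $\xi\ne0$ is symmetric, with eigenvalues $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. For $z\ne w$, integration along the segment from $w$ to $z$ bounds the left side from below by
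$$
\min(1,p-1)\,|z-w|^2\int_0^1|w+t(z-w)|^{p-2}\,dt .
$$
If $p\le2$, use $|w+t(z-w)|\le|z|+|w|$. If $p>2$, we may assume that $|z|\ge|w|$, and then $|w+t(z-w)|\ge(|z|+|w|)/4$ for $3/4\le t\le1$. \qed

\begin{Proposition}\label{PropA.2}
Let $v$ be subharmonic near the closed unit disc, and suppose that $v(e^{i\theta})\le\eta|\theta|$ for all real $\theta$, where $\eta\ge0$. If $0<\tau\le1/e$, $|\zeta|\le\tau$ and $\re\zeta>0$, then
$$
v(e^{-\zeta})\le C\eta\tau\log(1/\tau).
$$
\end{Proposition}
\Proof Write $e^{-\zeta}=(1-s)e^{i\varphi}$, with $0<s\le\tau$ and $|\varphi|\le\tau$. The Poisson kernel at radius $1-s$ is at most $Cs/(s^2+\theta^2)$ for $|\theta|\le\pi$. Hence
$$
v(e^{-\zeta})\le\eta|\varphi|+C\eta\int_0^\pi\frac{s\theta}{s^2+\theta^2}\,d\theta\le\eta\tau+C\eta s\log(1/s).
$$
The function $s\log(1/s)$ increases on $(0,1/e]$, and the assertion follows. \qed

The last estimate concerns the function $\chi$ of Section 4, with $a=K/2$ and $\omega(\rho)=\rho/(1-\rho)$.

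\begin{Proposition}\label{PropA.3}
For $0\le\rho<1$ we have $\omega(\St_\rho(\chi))\le\omega(\rho)/a$.
\end{Proposition}
\Proof By the formula for the coefficients of $\chi$,
$$
\phi(\rho):=\St_\rho(\chi)=2^{-K}\big[(1+\rho)^K-(1-\rho)^K\big].
$$
The assertion is equivalent to
$$
\phi(\rho)\le\frac{\rho}{\rho+a(1-\rho)} .
$$
The function $\phi$ is convex on $[0,1]$ and $\phi(0)=0$. So for $\rho\le1/2$,
$$
\phi(\rho)\le2\rho\,\phi(1/2)\le2\rho\,(3/4)^K\le\frac\rho a\le\frac\rho{\rho+a(1-\rho)}.
$$
For $\rho=1-t$ with $0<t\le1/2$, we have $\phi(\rho)\le(1-t/2)^K\le e^{-at}$. Since $a\ge4$,
$$
e^{at}\ge1+at+\frac{a^2t^2}2\ge1+at+2at^2\ge1+\frac{at}{1-t}=\frac{\rho+a(1-\rho)}{\rho},
$$
which gives the assertion in this case too. \qed

\end{document}
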